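\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Recovering four coefficients in a system of semilinear Helmholtz equations from four internal measurements}
\author{Claude}
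\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In thermoacoustic imaging with second harmonic generation, four coefficients of a semilinear Helmholtz model are to be found from the absorbed energy. We work on an arbitrary smooth bounded connected domain, in any dimension $d\ge2$. We prove that five generic illuminations of any amplitude determine all four coefficients, that four suitable illuminations determine them with a Lipschitz estimate, and that three do not give such an estimate. These results use neither Neumann data nor derivatives of the data with respect to the amplitude. We also remove the small-domain and Neumann-data hypotheses from the stability theorem of Ren and Soedjak for the nonlinear susceptibility.
\end{abstract}

\noindent\textbf{Key words.} Hybrid inverse problems, second harmonic generation, thermoacoustic imaging, finitely many measurements, unique continuation, stability

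\smallskip
\noindent\textbf{AMS subject classifications.} 35R30, 35J57, 35B60, 78A46

\section{Introduction}

Second harmonic generation in an absorbing medium that fills a bounded domain $\Omega\subset\R^d$, $d\ge2$, can be modeled by the boundary value problem
\begin{equation}\label{EQ:SHG}
\begin{array}{rcll}
\Delta u+k^2(1+\eta)u+ik\sigma u&=&-k^2\gamma u^*v,&\text{in }\Omega,\\
\Delta v+4k^2(1+\eta)v+2ik\sigma v&=&-4k^2\gamma u^2,&\text{in }\Omega,\\
(u,v)&=&(g,h),&\text{on }\partial\Omega.
\end{array}
\end{equation}
Here $u$ and $v$ are the fields at wave numbers $k$ and $2k$, and a star denotes complex conjugation. The coefficients $\eta$ and $\gamma$ are the linear and quadratic susceptibilities, and $\sigma$ is the absorption. For each illumination $(g,h)$, a thermoacoustic experiment provides one real function,
\begin{equation}\label{EQ:Data}
H=\Gamma\sigma(|u|^2+|v|^2)\quad\text{in }\Omega,
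\end{equation}
where the Gr\"uneisen coefficient $\Gamma$ is also unknown. We call $H$ a measurement and $c=(\Gamma,\eta,\sigma,\gamma)$ the medium.

The problem of recovering $c$ from such data was posed by Ren and Soedjak~\cite{RS}. They differentiate $H$ with respect to the amplitude $\eps$ of a small illumination. The second derivative leads to a linear model for $(\Gamma,\eta,\sigma)$, which was studied for known $\Gamma$ in~\cite{AGJN,BRUZ}. The third derivative $H^{(3)}$ is linear in $\gamma$. Using the theory of redundant elliptic systems~\cite{Bal}, they recover $\gamma$ from it with Lipschitz stability, provided that $\Omega$ lies in a sufficiently small ball and that the normal derivatives of $u$ and $v$ are measured too. They ask whether these two hypotheses can be removed and whether finitely many measurements can replace the $\eps$-dependent family. They also point out the restriction to weak illuminations. The other work on inverse problems for second harmonic generation that we know of, including~\cite{AZ,MMS,YZZ}, concerns boundary measurements and leaves these questions open.

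We answer these questions for system~\eqref{EQ:SHG}. In the following results $\Omega$ has any size and only the data~\eqref{EQ:Data} are used.
\begin{itemize}
\item For every medium, five generic illuminations determine all four coefficients (Theorem~\ref{THM:Five}). The illuminations and the solutions may be arbitrarily large.
\item If $(\Gamma,\eta,\sigma)$ is known, the estimate of~\cite{RS} for $\gamma$ holds without its boundary terms. It also holds with a single measurement in place of $H^{(3)}$ (Theorem~\ref{THM:Gamma}).
\item An open set of quadruples of illuminations determines all four coefficients with a Lipschitz estimate (Theorem~\ref{THM:Four}). For a smooth medium, three illuminations do not give such an estimate, whatever Sobolev norms are used (Theorem~\ref{THM:Three}).
\end{itemize}
When $d\ge4$, Theorems~\ref{THM:Gamma} and~\ref{THM:Four} require some additional regularity of $\eta$ and $\sigma$. As is usual for hybrid inverse problems, the good illuminations depend on the medium.

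The proofs start from the symmetry $(u,v)\mapsto(e^{ib}u,e^{2ib}v)$ of the model. We split the difference of two solutions into a rotation of this kind and a remainder. With four measurements, the angle $b(x)$ satisfies a transport equation along a \emph{real} vector field, and the remainder satisfies an elliptic system. This structure is the same in every dimension, and so the number of measurements does not grow with $d$.

Several tools are borrowed. Carleman estimates for an elliptic equation coupled to a transport equation appear in~\cite{Alexakis}. Complex geometrical optics solutions~\cite{SU} are used to straighten vector fields in~\cite{BU}. Generic illuminations are obtained from Runge approximation in~\cite{AC}, and generic injectivity from analytic Fredholm theory in~\cite{KS}. Specially designed non-analytic inputs are used to extract more information from one measurement in, for instance,~\cite{KLLY}. The lower bound rests on a counting argument of Gromov~\cite{Gromov}.

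Section~\ref{SEC:Forward} derives the elliptic--transport system and its unique continuation property. Section~\ref{SEC:Five} treats generic illuminations, Section~\ref{SEC:Gamma} the coefficient $\gamma$, and Section~\ref{SEC:Four} the minimal number of measurements. Section~\ref{SEC:Concl} lists what remains open. Two appendices contain the genericity arguments and the construction of special solutions.

\section{The forward model and its reduction}\label{SEC:Forward}

We fix $k>0$ and $0<\alpha<\beta<1$. The following two assumptions are always in force.
\begin{enumerate}[label=($\mathcal A$-\roman*)]
\item The domain $\Omega$ is bounded and connected, and $\partial\Omega$ is smooth.
\item All media belong to $\cY:=\{c\in C^{1,1}(\ol\Omega;\R^4):\Gamma>0,\ \sigma>0\text{ on }\ol\Omega\}$.
\end{enumerate}
The next one is made only where stated. It is automatic when $d\le3$.
\begin{enumerate}[label=($\mathcal A$-\roman*),start=3]
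\item\label{ASS:Reg} $\eta,\sigma\in\cH^s(\Omega)$ for some $s>d/2$.
\end{enumerate}
The class $\cY$ contains the $C^2$ class of~\cite{RS}. We let $\cY_M$ be the set of $c\in\cY$ with $\|c\|_{C^{1,1}}\le M$ and $\Gamma,\sigma\ge1/M$. Illuminations $f=(g,h)$ belong to $\cB:=C^{2,\alpha}(\partial\Omega;\C^2)$. We write $\|\cdot\|$ for the $L^2$ norm and $\cH^{-l}$ for the dual of $\cH_0^l(\Omega)$. Finally,
\[
\mu:=\Gamma\sigma,\qquad q_1:=k^2(1+\eta)+ik\sigma,\qquad q_2:=4k^2(1+\eta)+2ik\sigma.
\]

\subsection{Solutions of the forward model}

Regard $U=(u,v)$ as a vector in $\R^4$, with real inner product $\ip\cdot\cdot$. Put
\[
D=k^2\operatorname{diag}(1,4),\qquad J=\operatorname{diag}(i,2i),\qquad N(U)=k^2(u^*v,4u^2).
\]
Then $\ip U{JU}=0$, and~\eqref{EQ:SHG}--\eqref{EQ:Data} become
\begin{equation}\label{EQ:Vector}
\Delta U+(1+\eta)DU+k\sigma JU+\gamma N(U)=0,\qquad U|_{\partial\Omega}=f,\qquad H=\mu|U|^2.
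\end{equation}
A \emph{solution} is any $U\in C^{2,\alpha}(\ol\Omega)$ that satisfies this problem. Then $\Delta U\in C^{1,1}(\ol\Omega)$, so $U$ is $C^3$ in the interior.

Since $\Im q_j>0$, the Dirichlet problem for $\Delta+q_j$ is uniquely solvable. Let $U^0$ be the solution with $\gamma=0$ and illumination $f^0$. By the implicit function theorem, for $f$ near $f^0$ and small $\gamma$ there is a unique solution near $U^0$, and it depends smoothly on $(f,\gamma)$. Moreover,
\begin{equation}\label{EQ:Scaling}
V\text{ is a solution for }\eps\gamma\quad\Longleftrightarrow\quad\eps V\text{ is a solution for }\gamma.
\end{equation}
For small $\eps$ this produces the \emph{small solutions} of~\cite{RS}. We do not assume that the problem is well posed for large $f$.

\begin{definition}
Let $U_1,\dots,U_n$ be solutions for $c$, with illuminations $f_j$ and measurements $H_j$. The measurements \emph{determine} $c$ if the following holds. Whenever $\wt c\in\cY$ has solutions $\wt U_j$ with the same illuminations and the same measurements, we have $\wt c=c$ and $\wt U_j=U_j$ for all $j$.
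\end{definition}

\subsection{An elliptic--transport system}

Set
\[
R(U)=\big(|u|^2,|v|^2,\Re(u^{*2}v)\big),\qquad
\mathcal J(U)=\ip{JU}{\nabla U}=\Im(u^*\nabla u)+2\Im(v^*\nabla v).
\]
To four solutions we attach the real vector field $X\in C^1(\ol\Omega)\cap C^2(\Omega)$ defined by the $4\times4$ determinant
\begin{equation}\label{EQ:X}
X\cdot\xi=\det\big[\,R(U_j),\ \mathcal J(U_j)\cdot\xi\,\big]_{j=1}^4,\qquad\xi\in\R^d.
\end{equation}

Consider two media $c,\wt c$ with solutions $U_j,\wt U_j$. A hat denotes a difference and a bar denotes a mean, so that $\wh\eta=\wt\eta-\eta$ and $\ol\eta=\frac12(\eta+\wt\eta)$. Let
\begin{gather*}
W_j=\wt U_j-U_j,\qquad S_j=\tfrac12(U_j+\wt U_j),\qquad N_j=\tfrac12\big(N(U_j)+N(\wt U_j)\big),\\
\rho_j=\tfrac12(|U_j|^2+|\wt U_j|^2),\qquad a=\wh\mu/\ol\mu,\qquad E_j=\wh H_j/\ol\mu.
\end{gather*}
Because $N$ is quadratic, subtraction gives the exact identities
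\begin{align}
\Delta W_j+A_jW_j+\wh\eta DS_j+k\wh\sigma JS_j+\wh\gamma N_j&=0,\label{EQ:Diff}\\
2\ip{S_j}{W_j}+a\rho_j&=E_j,\label{EQ:DiffData}
\end{align}
where $A_j=(1+\ol\eta)D+k\ol\sigma J+\ol\gamma N'(S_j)$. Define $\ol X$ by
\[
\ol X\cdot\xi=-\frac1{15k^4}\det\big[\,\rho_j,\ \ip{S_j}{DS_j},\ \ip{S_j}{N_j},\ \ip{S_j}{J(\xi\cdot\nabla)S_j}\,\big]_{j=1}^4.
\]
We have $\ip U{DU}=k^2(|u|^2+4|v|^2)$ and $\ip U{N(U)}=5k^2\Re(u^{*2}v)$. Hence $\ol X=X$ at every point where $W=(W_j)$ and $\nabla W$ vanish. Where $S_1\ne0$, we split
\begin{equation}\label{EQ:Split}
W_j=bJS_j+Z_j,\qquad b=\frac{\ip{W_1}{JS_1}}{|JS_1|^2}.
\end{equation}
We write $F\equiv G$ if $F-G$ is a linear combination, with $C^1$ coefficients, of the components of $b$, $Z$, $\nabla Z$, $E$, $\nabla E$ and $\nabla^2E$.

\begin{lemma}\label{LEM:Reduction}
Suppose that $|\ol X|\ge\kappa$ and $|S_1|\ge\kappa>0$ on a relatively open subset of $\ol\Omega$. On this set there is a $C^1$ matrix $\Theta$ such that
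\begin{equation}\label{EQ:Reduced}
\ol X\cdot\nabla b\equiv0,\qquad\Delta Z\equiv\Theta\nabla b.
\end{equation}
The $C^1$ norms of all coefficients are bounded in terms of $k$, $\kappa$, the $C^2$ norms of the solutions and the $C^1$ norms of the media. Moreover, the three vectors $(DS_j)_j$, $(JS_j)_j$, $(N_j)_j$ of $\R^{16}$ are linearly independent at each point.
\end{lemma}

\begin{proof}
By~\eqref{EQ:Vector}, $\Delta S_j$ and $\Delta\rho_j$ are $C^1$. Put $\omega=\Delta b+k\wh\sigma$. Inserting~\eqref{EQ:Split} in~\eqref{EQ:Diff} gives
\begin{equation}\label{EQ:Zj}
\Delta Z_j+\omega JS_j+\wh\eta DS_j+\wh\gamma N_j+2J(\nabla b\cdot\nabla)S_j\equiv0.
\end{equation}
Equation~\eqref{EQ:DiffData} becomes $2\ip{S_j}{Z_j}+a\rho_j=E_j$. The case $j=1$ shows that $a\equiv0$ and $\nabla a\equiv0$. Taking the Laplacian then gives $2\ip{S_j}{\Delta Z_j}+\rho_j\Delta a\equiv0$. We substitute~\eqref{EQ:Zj}. The term with $\omega$ drops out, and we obtain
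\[
\rho_j\Delta a-2\wh\eta\ip{S_j}{DS_j}-2\wh\gamma\ip{S_j}{N_j}-4\ip{S_j}{J(\nabla b\cdot\nabla)S_j}\equiv0,\qquad 1\le j\le4.
\]
Multiply these relations by the cofactors of the last column in the definition of $\ol X$, and add. The result is $\ol X\cdot\nabla b\equiv0$.

Since $\ol X\ne0$, the first three columns are independent. The four relations therefore also show that $\wh\eta$ and $\wh\gamma$ are congruent to linear expressions in $\nabla b$. Next, $\ip{JS_1}{Z_1}=0$ implies $\ip{JS_1}{\Delta Z_1}\equiv0$. Pairing~\eqref{EQ:Zj} for $j=1$ with $JS_1$ shows that $\omega$ is congruent to such an expression too. Now~\eqref{EQ:Zj} gives $\Delta Z\equiv\Theta\nabla b$.

Finally, suppose that $t_1DS_j+t_2JS_j+t_3N_j=0$ for all $j$. Pairing with $S_j$ gives $t_1=t_3=0$, and then $t_2=0$.
\end{proof}

By the last assertion and~\eqref{EQ:Diff}--\eqref{EQ:DiffData},
\begin{equation}\label{EQ:Coeff}
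\wt c=c\ \text{ on every open set where } W=0,\ E=0\text{ and }X\ne0.
\end{equation}

\subsection{Unique continuation}

We use the classical Carleman estimate for the Laplacian~\cite[Chapter 8]{Ho63}. Let $\psi_1$ be smooth with $\nabla\psi_1\ne0$ on a closed ball $\ol B$, and let $\phi=e^{\lambda\psi_1}$ with $\lambda$ large and fixed. Then
\begin{equation}\label{EQ:Carleman}
\sum_{l=0}^2t^{3-2l}\|e^{t\phi}\nabla^lw\|^2\le C\|e^{t\phi}\Delta w\|^2,\qquad w\in\cH^2_0(B),\quad t\text{ large}.
\end{equation}
This implies the usual unique continuation property. A vector-valued $\cH^2_{\rm loc}$ solution of $|\Delta V|\le C|V|$ on a connected open set vanishes identically if it vanishes on a nonempty open subset.

\begin{proposition}\label{PROP:UCP}
Let $n\ge4$ pairs $U_j,\wt U_j$ have the same illuminations and measurements, and extend $W=(W_1,\dots,W_n)$ by zero outside $\Omega$. Let $x_0\in\ol\Omega$. If $x_0\in\partial\Omega$, assume that $\partial_\nu W=0$ on $\partial\Omega$. Let $\psi$ be $C^2$ with $\psi(x_0)=0$, and suppose that $W=0$ in $\{\psi>0\}$ near $x_0$. If
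\[
X(x_0)\cdot\nabla\psi(x_0)\ne0
\]
for the vector field of some four of the $U_j$, then $W=0$ near $x_0$.
\end{proposition}

\begin{proof}
Let the four solutions be $U_1,\dots,U_4$. Both $W$ and $\nabla W$ vanish at $x_0$. Hence $\ol X(x_0)=X(x_0)$, and $S_1(x_0)=U_1(x_0)$, which is nonzero because $X(x_0)\neq0$. So Lemma~\ref{LEM:Reduction} applies near $x_0$, with $E=0$. The zero extensions of $b$ and $Z$ are $\cH^2$ in a small ball $B$ centered at $x_0$. Extend $\ol X$ to a $C^1$ field on $B$. From~\eqref{EQ:Reduced} and the derivative of its first relation, we get almost everywhere in $B$
\begin{align*}
|\Delta Z|&\le C(|b|+|\nabla b|+|Z|+|\nabla Z|),\\
|\ol X\cdot\nabla b|+|(\ol X\cdot\nabla)\nabla b|&\le C(|b|+|\nabla b|+|Z|+|\nabla Z|+|\nabla^2Z|).
\end{align*}

Take $\psi_1=\nabla\psi(x_0)\cdot(x-x_0)-L|x-x_0|^2$ with $L$ large. After shrinking $B$, we have $\psi_1\le-|x-x_0|^2$ on $B\cap\operatorname{supp}W$, and $\ol X\cdot\nabla\psi_1\ne0$ on $\ol B$. Integrating $e^{2t\phi}w\,\ol X\cdot\nabla w$ by parts gives, for large $t$,
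\begin{equation}\label{EQ:CarlemanT}
t^2\|e^{t\phi}w\|^2\le C\|e^{t\phi}\ol X\cdot\nabla w\|^2,\qquad w\in\cH_0^1(B).
\end{equation}
Let $\chi\in C_c^\infty(B)$ equal $1$ near $x_0$. There is $\theta>0$ such that $\phi\le1-\theta$ on $\operatorname{supp}\nabla\chi\cap\operatorname{supp}W$. Put
\[
\mathsf b=\|e^{t\phi}\chi b\|^2+\|e^{t\phi}\chi\nabla b\|^2,\qquad
\mathsf z=\sum_{l=0}^2t^{3-2l}\|e^{t\phi}\nabla^l(\chi Z)\|^2.
\]
Apply~\eqref{EQ:Carleman} to $\chi Z$, and~\eqref{EQ:CarlemanT} to $\chi b$ and $\chi\partial_ib$. This gives
\[
\mathsf z\le C\mathsf b+Ct^{-1}\mathsf z+Ce^{2t(1-\theta)},\qquad
t^2\mathsf b\le C\mathsf b+Ct\,\mathsf z+Ce^{2t(1-\theta)}.
\]
Hence $\mathsf b+\mathsf z\le Ce^{2t(1-\theta)}$ for large $t$. Since $\phi(x_0)=1$, letting $t\to\infty$ shows that $b$ and $Z$ vanish near $x_0$.

Thus $W_1,\dots,W_4$ vanish near $x_0$, and $\wt c=c$ there by~\eqref{EQ:Coeff}. Each remaining $W_j$ satisfies $|\Delta W_j|\le C|W_j|$ near $x_0$ and vanishes in $\{\psi>0\}$, so it vanishes near $x_0$ as well.
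\end{proof}

\begin{remark}
Proposition~\ref{PROP:UCP} gives nothing across a surface tangent to $X$. A similar obstruction is present in the linear model. On the annulus $1<r<2$ in $\R^2$, take constant coefficients and $u_{1,2}=\mathsf J(\sqrt{q_1}\,r)e^{\pm i\vartheta}$, where $\mathsf J$ is the Bessel function of order one. These solutions do not vanish, because the zeros of $\mathsf J$ are real. Let $\varphi(r)$ be real, with $\varphi-1\in C_c^\infty(1,2)$ small and nonzero. Then $\varphi u_1$ and $\varphi u_2$ solve a common Helmholtz equation with a nearby potential. With $\wt\mu=\mu/\varphi^2$ they have the same polarized data $\mu u_ju_1^*$. Here $\mu|u_1|^2>0$ and $|\nabla(u_2/u_1)|=2/r$. So the two pointwise conditions in the uniqueness theorem of~\cite[Section 3]{RS} do not suffice on every domain. We make no use of that theorem.
\end{remark}

\subsection{Neumann data from rough illuminations}

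To start the continuation at the boundary we need $\partial_\nu W=0$. For most illuminations this follows from the internal data, because $W$ is smoother than $f$. Fix a countable dense set of points of $\partial\Omega$. For each of them fix a smooth embedded arc $\mathsf p:[-1,1]\to\partial\Omega$ that passes through it at $t=0$.

\begin{definition}
A tuple $f\in\cB^n$, regarded as an $\R^{4n}$-valued function, is \emph{rough} if the following holds for each of these arcs, with $y=f\circ\mathsf p$. No $f_j$ vanishes at $\mathsf p(0)$, and there is no nonzero $\lambda\in\R^{4n}$ with $\lambda\cdot(y''(t)-y''(0))=O(|t|^\beta)$ as $t\to0$.
\end{definition}

Rough tuples form a residual subset of $\cB^n$, that is, they contain a countable intersection of open dense sets (Lemma~\ref{LEM:Rough}).

\begin{lemma}\label{LEM:Neumann}
Let $n\ge2$ and let $f\in\cB^n$ be rough. If $U_j$ and $\wt U_j$ have illuminations $f_j$ and the same measurements, then $\partial_\nu W_j=0$ on $\partial\Omega$ for all $j$.
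\end{lemma}

\begin{proof}
We have $\Delta W_j\in C^{1,1}(\ol\Omega)$ and $W_j|_{\partial\Omega}=0$. By Schauder theory, $w_j:=\partial_\nu W_j\in C^{2,\beta}(\partial\Omega)$. Fix one of the arcs and $j\ge2$. Near $\mathsf p(0)$, equation~\eqref{EQ:DiffData} gives $\ip{S_1}{W_1}/\rho_1=\ip{S_j}{W_j}/\rho_j$. The normal derivative of this identity is
\[
G(f,w):=\Big\langle\frac{f_1}{|f_1|^2},w_1\Big\rangle-\Big\langle\frac{f_j}{|f_j|^2},w_j\Big\rangle=0.
\]
Differentiate twice along the arc. Every term other than $\partial_fG\cdot y''$ is $C^{0,\beta}$ in $t$, and the coefficient $\partial_fG$ is $C^1$ in $t$. Hence $\partial_fG|_{t=0}\cdot(y''(t)-y''(0))=O(|t|^\beta)$. Roughness forces $\partial_fG|_{t=0}=0$. The inversion $y\mapsto y/|y|^2$ is a diffeomorphism of $\R^4\setminus\{0\}$, so $w_1=w_j=0$ at $\mathsf p(0)$. These points are dense in $\partial\Omega$.
\end{proof}

\section{Uniqueness from five generic measurements}\label{SEC:Five}

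\begin{theorem}\label{THM:Five}
For every $c\in\cY$ there is a residual set $\mathcal R\subset\cB^5$ with the following property. If $f\in\mathcal R$ and $U_1,\dots,U_5$ are any solutions for $c$ with illuminations $f_1,\dots,f_5$, then their measurements determine $c$.
\end{theorem}

The first four measurements make the support of $W$ invariant under the flow of $X$, and the fifth rules out such invariant sets. Let $X$ be the field of $U_1,\dots,U_4$ and let $\Phi_t$ be its flow. For a three-element set $I\subset\{1,2,3,4\}$, let $\delta_I=\det[R(U_j)]_{j\in I}$, and let $X_I$ be the field of the four solutions indexed by $I\cup\{5\}$. Fix a point $x_*\in\partial\Omega$. The following proposition is proved in Appendix~\ref{APP:Generic}.

\begin{proposition}\label{PROP:Generic}
There is a residual set $\mathcal R\subset\cB^5$ of rough tuples such that all solutions for $c$ with $f\in\mathcal R$ have the following properties.
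\begin{enumerate}[label=(\alph*)]
\item $X\cdot\nu\ne0$ at $x_*$.
\item $X\ne0$ and $U_5\ne0$ at every point of $\Omega$ that lies on a line through two rational points.
\item Let $t>0$ be rational, $x\in\Omega$ and $\xi\ne0$. Suppose that the points $x_i=\Phi_{it}(x)\in\Omega$, $1\le i\le2d$, are defined and distinct, and that $\delta_I$ and $U_5$ vanish at none of them. Put $\xi_i=(\Phi_{it}'(x))^{-T}\xi$. Then $X_I(x_i)\cdot\xi_i\ne0$ for some $i$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{THM:Five}]
Let $\wt c$ and $\wt U_j$ give the same measurements, and let $K$ be the support of $W$ in $\Omega$. By Lemma~\ref{LEM:Neumann}, $\partial_\nu W=0$. By (a), Proposition~\ref{PROP:UCP} applies at $x_*$, with $\psi$ a defining function of $\Omega$. So $K\ne\Omega$.

Call $(x,\xi)$ an \emph{exterior normal} of $K$ if $x\in K$ and $\xi=\nabla\psi(x)\ne0$ for a $C^2$ function $\psi$ with $\psi(x)=0$ and $\psi\le0$ on $K$ near $x$. By Proposition~\ref{PROP:UCP},
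\begin{equation}\label{EQ:Tangent}
X(x)\cdot\xi=0\quad\text{and}\quad X_I(x)\cdot\xi=0
\end{equation}
for every exterior normal and every $I$. Bony's theorem states that a closed set is invariant under the flow of a locally Lipschitz vector field that annihilates all its exterior normals~\cite{Bony},~\cite[Section 8.5]{Ho83}. Hence $K$ is invariant under $\Phi_t$, in both time directions. Since $\Phi_t$ is a local $C^2$ diffeomorphism, it carries exterior normals to exterior normals.

Suppose that $K\ne\emptyset$. Then both $K$ and $\Omega\setminus K$ have interior points. Join two such points by a polygonal path in $\Omega$ with rational vertices. The path meets $\partial K$ at some point $x'$, and by (b) neither $X$ nor $U_5$ vanishes near $x'$. Take a point outside $K$ very close to $x'$, and let $x$ be a nearest point of $K$ to it. This gives an exterior normal $(x,\xi)$ with $X(x)\ne0$ and $U_5(x)\ne0$.

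Since $X(x)\ne0$, some $\delta_I(x)$ is nonzero. For small rational $t$ the hypotheses of (c) hold, and every $(x_i,\xi_i)$ is an exterior normal. This contradicts~\eqref{EQ:Tangent}. Thus $W=0$. By (b), the open set $\{X\ne0\}$ is dense, so $\wt c=c$ by~\eqref{EQ:Coeff}.
\end{proof}

\section{The reconstruction of $\gamma$}\label{SEC:Gamma}

In this section $\Gamma$, $\eta$ and $\sigma$ are known. For an illumination $f$, let $H_\eps$ be the measurement of the small solution with illumination $\eps f$. As in~\cite{RS}, let $H^{(3)}=\partial_\eps^3H_\eps|_{\eps=0}$.

\begin{theorem}\label{THM:Gamma}
Assume~\ref{ASS:Reg}. There is an illumination $f$, depending only on $(\eta,\sigma)$, such that the following hold for every $1<p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item For all $\gamma$ and $\wt\gamma$,
\[
\|\gamma-\wt\gamma\|_{L^p(\Omega)}\le C\|H^{(3)}-\wt H^{(3)}\|_{W^{2,p}(\Omega)}.
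\]
\item For every $M$ there is $\eps_0>0$ such that, if $0<\eps\le\eps_0$ and the $C^{1,1}$ norms of $\gamma$ and $\wt\gamma$ are at most $M$, then
\[
\|\gamma-\wt\gamma\|_{L^p(\Omega)}\le C\eps^{-3}\|H_\eps-\wt H_\eps\|_{W^{2,p}(\Omega)}.
\]
\end{enumerate}
\end{theorem}

Let $G_j$ be the inverse of $-(\Delta+q_j)$ with zero Dirichlet data. Given solutions of $(\Delta+q_1)u=0$ and $(\Delta+q_2)v=0$, define for real $\varphi$
\[
T\varphi=2k^2\,\Re\big(u^*G_1(\varphi u^*v)+4v^*G_2(\varphi u^2)\big).
\]

\begin{proposition}\label{PROP:T}
Under~\ref{ASS:Reg}, one can choose $u,v\in C^3(\ol\Omega)$ so that $\Re(u^{*2}v)>0$ on $\ol\Omega$ and $T:L^p\to W^{2,p}\cap W_0^{1,p}$ is an isomorphism for every $1<p<\infty$.
\end{proposition}

\begin{proof}
Let $\zeta=\tau(e_1+ie_2)$. Lemma~\ref{LEM:CGO} provides solutions
\[
u=e^{\zeta\cdot x}(1+o(1)),\qquad v=e^{2\zeta\cdot x}(1+o(1)),
\]
with errors that tend to zero in $C^1$ as $\tau\to\infty$. Then $u^{*2}v=e^{4\tau x_1}(1+o(1))$, so $|\arg(u^{*2}v)|<\pi/8$ for large $\tau$. Let $G_1'$ be the Dirichlet inverse of $-(\Delta+q_1^*)$, and define the complex-linear operators
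\[
F\varphi=uG_1'(\varphi uv^*)+4v^*G_2(\varphi u^2),\qquad F'\varphi=(F\varphi^*)^*.
\]
Then $T=k^2(F+F')$ on real functions. For $z\in\C$,
\begin{equation}\label{EQ:Pencil}
-\Delta(F+zF')\varphi=5(u^2v^*+zu^{*2}v)\varphi+\mathcal K_z\varphi,
\end{equation}
where $\mathcal K_z:L^p\to W^{1,p}$ is bounded. For $\Re z>-\frac12$ the multiplier does not vanish. So $F+zF':L^p\to W^{2,p}\cap W_0^{1,p}$ is Fredholm of index zero. By bootstrapping in~\eqref{EQ:Pencil}, its kernel does not depend on $p$.

We claim that $F$ is injective for large $\tau$. Suppose that $F\varphi=0$, with $\varphi\in L^2$. Then there is $w\in\cH^2\cap\cH^1_0$ with $G_2(\varphi u^2)=uw$ and $G_1'(\varphi uv^*)=-4v^*w$. Eliminating $\varphi$ gives
\[
\frac4{v^*}(\Delta+q_1^*)(v^*w)+\frac1u(\Delta+q_2)(uw)=0.
\]
Put $\Lambda=\frac15\log(v^*/u)$, and define $y$ by $v^*w=e^\Lambda y$. Then $uw=e^{-4\Lambda}y$. The first-order terms and the terms with $\Delta\Lambda$ cancel, which leaves
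\[
5\Delta y+\big(20\,\nabla\Lambda\cdot\nabla\Lambda+4q_1^*+q_2\big)y=0,\qquad y\in\cH_0^1.
\]
Now $5\nabla\Lambda=\tau(e_1-3ie_2)+o(1)$, so $20\,\nabla\Lambda\cdot\nabla\Lambda=-\frac{32}5\tau^2+o(\tau)$. For large $\tau$ the potential has negative real part. Testing with $y^*$ gives $y=0$, and hence $\varphi=0$.

Fix such a $\tau$. By the analytic Fredholm theorem, $F+zF'$ is invertible for all $z$ in $\{\Re z>-\frac12\}$ outside a discrete set. Choose a small real $\theta$ for which $z=e^{2i\theta}$ is not exceptional. Replacing $v$ by $e^{i\theta}v$ turns $T$ into $k^2e^{-i\theta}(F+e^{2i\theta}F')$, which is invertible. The inequality $\Re(u^{*2}v)>0$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Gamma}]
Let $f$ be the boundary value of the pair $(u,v)$ from Proposition~\ref{PROP:T}. By~\eqref{EQ:Scaling}, the two small solutions are $\eps V$ and $\eps\wt V$. Here $V$ and $\wt V$ tend to $(u,v)$ in $C^2$ as $\eps\to0$, uniformly for bounded $\gamma$ and $\wt\gamma$. Apply~\eqref{EQ:Diff} and~\eqref{EQ:DiffData} to $V$ and $\wt V$. This gives
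\[
\wt H_\eps-H_\eps=\eps^3\mu\,T_\eps(\wt\gamma-\gamma),\qquad
T_\eps\varphi=-2\big\langle S_1,(\Delta+A_1)^{-1}(\varphi N_1)\big\rangle,
\]
where the inverse has zero Dirichlet data. As $\eps\to0$, we have $A_1\to\operatorname{diag}(q_1,q_2)$ and $N_1\to N(u,v)$ uniformly, and $S_1\to(u,v)$ in $C^2$. So $T_\eps\to T$ in the operator norm from $L^p$ to $W^{2,p}$. This proves (ii). It also shows that $\wt H^{(3)}-H^{(3)}=6\mu T(\wt\gamma-\gamma)$, which proves (i).
\end{proof}

\section{The reconstruction of $(\Gamma,\eta,\sigma,\gamma)$ from four measurements}\label{SEC:Four}

\begin{theorem}\label{THM:Four}
Let $c\in\cY$ satisfy~\ref{ASS:Reg}. There is a nonempty open set $\cO\subset\cB^4$ of small illuminations whose small solutions $U_j$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every rough $f\in\cO$, the four measurements determine $c$.
\item For every $M$ there is an open dense set $\cO_M\subset\cO$, which contains $C^\infty$ illuminations, such that for each $f\in\cO_M$
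\begin{equation}\label{EQ:Lipschitz}
\|\wt c-c\|_{\cH^{-2}}+\|\wt\Gamma\wt\sigma-\Gamma\sigma\|_{\cH^1}\le C\sum_{j=1}^4\|\wt H_j-H_j\|_{\cH^2}.
\end{equation}
The estimate holds for all $\wt c\in\cY_M$ and all solutions $\wt U_j$ for $\wt c$ with illuminations $f_j$ and $|\wt U_j|\le M$. The constant depends on $\Omega$, $k$, $c$, $f$ and $M$.
\end{enumerate}
\end{theorem}

The estimate is global in $\cY_M$: the medium $\wt c$ need not be close to $c$. Interpolating between $\cH^{-2}$ and $\cH^2$ also gives
\[
\|\wt c-c\|_{L^2}\le C\Big(\sum_{j=1}^4\|\wt H_j-H_j\|_{\cH^2}\Big)^{1/2}.
\]

\subsection{The linearized problem}

Fix $u,v$ as in Proposition~\ref{PROP:T}. For a new large parameter $\tau$, let $v_{1,2}=e^{\tau(x_1\pm ix_2)}(1+o(1))$ be the solutions of $(\Delta+q_2)v_j=0$ from Lemma~\ref{LEM:CGO}. They are defined on a ball $B\supset\ol\Omega$. The four fields
\[
U_1^0=(0,v_1),\qquad U_2^0=(0,v_2),\qquad U_3^0=(u,0),\qquad U_4^0=(u,v)
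\]
are solutions for the medium with $\gamma=0$. Write $\nabla v_j/v_j=P_j+iQ_j$ for $j=1,2$, and $\nabla u/u=P_3+iQ_3$. As $\tau\to\infty$, uniformly on $B$,
\begin{equation}\label{EQ:PQ}
P_{1,2}=\tau e_1+o(1),\qquad Q_{1,2}=\pm\tau e_2+o(1),\qquad\nabla\cdot(P_j+iQ_j)=o(\tau).
\end{equation}
The last relation follows from $\nabla\cdot(P_j+iQ_j)=-q_2-(P_j+iQ_j)\cdot(P_j+iQ_j)$. Put $Y=(Q_1-Q_2)/(2\tau)$, so that $Y=e_2+o(1)$ and $\nabla\cdot Y=o(1)$. By~\eqref{EQ:X}, the vector field of these four solutions is
\[
X^0=\pm4\tau|u|^2|v_1|^2|v_2|^2\,\Re(u^{*2}v)\,Y.
\]
In particular, $X^0\cdot e_2\ne0$ on $\ol\Omega$ for large $\tau$.

Call a real $w\in L^2(\Omega)$ \emph{admissible} if its zero extension satisfies $Y\cdot\nabla w\in L^2(B)$. Functions in $\cH_0^1$ are admissible. For admissible $w$ and large $\tau$,
\begin{equation}\label{EQ:Poincare}
\|w\|\le C\|Y\cdot\nabla w\|,
\end{equation}
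with $C$ independent of $\tau$. For $w\in C_c^\infty(B)$ this follows by integrating $x_2\,Y\cdot\nabla(w^2)$ by parts. The general case follows from Friedrichs' lemma, by which mollifications of $w$ converge in the graph norm of $Y\cdot\nabla$.

\begin{lemma}\label{LEM:Injective}
The following holds for all large $\tau$. Let $b$ be admissible, let $a,Z_j\in\cH_0^1$ with $\ip{Z_1}{JU_1^0}=0$, and let $\wh\eta,\wh\sigma,\wh\gamma\in\cH^{-2}$ be real. Suppose that $W_j=bJU_j^0+Z_j$ satisfies, for $1\le j\le4$,
\begin{equation}\label{EQ:Limit}
\begin{aligned}
\Delta W_j+\operatorname{diag}(q_1,q_2)W_j+\wh\eta DU_j^0+k\wh\sigma JU_j^0+\wh\gamma N(U_j^0)&=0,\\
2\ip{U_j^0}{W_j}+a|U_j^0|^2&=0.
\end{aligned}
\end{equation}
Then $b=0$ and $Z=0$.
\end{lemma}

\begin{proof}
Put $\ell=-a/2$. By the second equation, the $v$-components of $W_1$ and $W_2$ have the form $v_j(\ell+ib_j)$, and the $u$-component of $W_3$ has the form $u(\ell+ib_3)$, with $b_j$ real. These three components do not involve $\wh\gamma$, and they satisfy
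\begin{equation}\label{EQ:Log}
\big(\Delta+2(P_j+iQ_j)\cdot\nabla\big)(\ell+ib_j)=
\begin{cases}-4k^2\wh\eta-2ik\wh\sigma,&j=1,2,\\-k^2\wh\eta-ik\wh\sigma,&j=3.\end{cases}
\end{equation}
We have $b_1=2b$, and both $b_2-2b$ and $b_3-b$ belong to $\cH_0^1$. Define
\[
m=\tfrac12(b_1+b_2),\qquad r=\tfrac12(b_1-b_2),\qquad z=b_3-\tfrac12m,\qquad\cN=\|\nabla\ell\|+\|\nabla r\|.
\]
Then $m$ is admissible and $\ell,r,z\in\cH_0^1$. We first show that $\cN=0$ for large $\tau$.

The difference of the real parts of~\eqref{EQ:Log} for $j=1,2$ is
\[
2\tau\,Y\cdot\nabla m=(P_1-P_2)\cdot\nabla\ell-(Q_1+Q_2)\cdot\nabla r.
\]
By~\eqref{EQ:PQ} and~\eqref{EQ:Poincare}, $\|m\|\le o(\tau^{-1})\cN$. Consequently all the terms $P_j\cdot\nabla m$ and $Q_j\cdot\nabla m$ have $\cH^{-1}$ norm at most $o(1)\cN$. Write $\approx$ for equality up to an error of this size in $\cH^{-1}$. The other combinations of~\eqref{EQ:Log} for $j=1,2$ give
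\begin{align}
\Delta r+2\tau\partial_1r+2\tau\partial_2\ell&\approx0,\label{EQ:r}\\
\Delta\ell+2\tau\partial_1\ell-2\tau\partial_2r&\approx-4k^2\wh\eta,\qquad\Delta m\approx-2k\wh\sigma.\notag
\end{align}
The equation for $j=3$ gives
\[
\Delta\ell+2P_3\cdot\nabla\ell-2Q_3\cdot\nabla z\approx-k^2\wh\eta,\qquad
\Delta z+\tfrac12\Delta m+2P_3\cdot\nabla z+2Q_3\cdot\nabla\ell\approx-k\wh\sigma.
\]
Eliminating $\wh\sigma$, we find $|u|^{-2}\nabla\cdot(|u|^2\nabla z)\approx-2Q_3\cdot\nabla\ell$. As $u$ does not depend on $\tau$, this implies $\|z\|_{\cH^1}\le C\cN$. Eliminating $\wh\eta$, we then find
\begin{equation}\label{EQ:l}
3\Delta\ell-2\tau\partial_1\ell+2\tau\partial_2r\approx\varrho,\qquad\|\varrho\|\le C\cN.
\end{equation}

Test~\eqref{EQ:l} with $\ell$ and~\eqref{EQ:r} with $r$, and add. The terms containing $\tau$ cancel, since $\int(\ell\,\partial_2r+r\,\partial_2\ell)=0$. Hence $\cN\le C\|\ell\|$ for large $\tau$. Dividing the two equations by $\tau$ also gives
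\[
\|\partial_1\ell-\partial_2r\|_{\cH^{-1}}+\|\partial_1r+\partial_2\ell\|_{\cH^{-1}}\le C\cN/\tau.
\]
Suppose that there are solutions with $\cN\ne0$ along a sequence $\tau\to\infty$, and normalize $\cN=1$. A subsequence of $(\ell,r)$ converges weakly in $\cH_0^1$ and strongly in $L^2$. The limit has $\ell\ne0$, and it satisfies $\partial_1\ell=\partial_2r$ and $\partial_1r=-\partial_2\ell$. But for $\cH_0^1$ functions
\[
\|\partial_1\ell-\partial_2r\|^2+\|\partial_1r+\partial_2\ell\|^2=\sum_{i=1}^2\big(\|\partial_i\ell\|^2+\|\partial_ir\|^2\big),
\]
so the limit is zero. This is a contradiction.

Thus $\ell=r=m=0$ for large $\tau$. It follows that $a=b=0$, and $\wh\eta=\wh\sigma=0$ by~\eqref{EQ:Log}. Now $W=Z\in\cH_0^1$ and $\ip{U_4^0}{W_4}=0$. Taking the Laplacian of this identity and using~\eqref{EQ:Limit} shows that $\wh\gamma\,\Re(u^{*2}v)\in L^2$. So $\wh\gamma\in L^2$ and $T\wh\gamma=2\ip{U_4^0}{W_4}=0$. Hence $\wh\gamma=0$, and then $W=0$.
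\end{proof}

\subsection{Local and global stability}

Fix $\tau$ as in Lemma~\ref{LEM:Injective}.

\begin{proposition}\label{PROP:Local}
There are $\delta,C>0$ with the following property. Consider two media whose last three components are within $\delta$ of $(\eta,\sigma,0)$ in $C^1$. For each medium take four solutions within $\delta$ of $(U_j^0)$ in $C^2$, with the same illuminations for both media. Then
\begin{equation}\label{EQ:Local}
\|a\|_{\cH^1}+\|(\wh\eta,\wh\sigma,\wh\gamma)\|_{\cH^{-2}}\le C\|E\|_{\cH^2}.
\end{equation}
\end{proposition}

\begin{proof}
For small $\delta$, Lemma~\ref{LEM:Reduction} applies on $\ol\Omega$ with uniform bounds, and $|\ol X\cdot e_2|$ is bounded below. Both $b$ and $Z$ vanish on $\partial\Omega$. Equation~\eqref{EQ:DiffData} gives $\|a\|_{\cH^1}\le C(\|Z\|_{\cH^1}+\|E\|_{\cH^1})$. The three independent vectors of Lemma~\ref{LEM:Reduction} form a matrix with a $C^2$ left inverse. So~\eqref{EQ:Diff} gives $\|(\wh\eta,\wh\sigma,\wh\gamma)\|_{\cH^{-2}}\le C\|W\|$. It therefore suffices to prove
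\begin{equation}\label{EQ:bZ}
\|b\|+\|Z\|_{\cH^1}\le C\|E\|_{\cH^2}.
\end{equation}

Let $\|w\|_\lambda=\|e^{\lambda x_2}w\|$. Multiply the two relations in~\eqref{EQ:Reduced} by $e^{2\lambda x_2}b$ and $e^{2\lambda x_2}Z$ respectively, and integrate by parts. For large $\lambda$ we get
\begin{align*}
\lambda\|b\|_\lambda&\le C(\|b\|_\lambda+\|\nabla Z\|_\lambda)+C_\lambda(\|Z\|+\|E\|_{\cH^2}),\\
\|\nabla Z\|_\lambda^2&\le C\|b\|_\lambda\|\nabla Z\|_\lambda+C_\lambda\|Z\|\big(\|b\|+\|Z\|_{\cH^1}+\|E\|_{\cH^2}\big),
\end{align*}
with $C$ independent of $\lambda$. Fixing $\lambda$ large and using Young's inequality yields
\begin{equation}\label{EQ:Compact}
\|b\|+\|Z\|_{\cH^1}\le C\big(\|Z\|+\|E\|_{\cH^2}\big).
\end{equation}

Suppose that~\eqref{EQ:bZ} fails for all $\delta$ and $C$. Take a sequence of counterexamples with $\delta\to0$. The system~\eqref{EQ:Diff}--\eqref{EQ:DiffData} is linear in $(W,a,\wh\eta,\wh\sigma,\wh\gamma,E)$, so we may normalize to have $\|b\|+\|Z\|_{\cH^1}=1$ and $\|E\|_{\cH^2}\to0$. Pass to weak limits, with $b$ in $L^2$, $(a,Z)$ in $\cH^1$ and $(\wh\eta,\wh\sigma,\wh\gamma)$ in $\cH^{-2}$. The coefficients $S_j$, $N_j$, $\rho_j$ converge in $C^2$, and $A_j$ converges uniformly. So the limit solves~\eqref{EQ:Limit}, with $a,Z\in\cH_0^1$ and $\ip{Z_1}{JU_1^0}=0$. By~\eqref{EQ:Compact} and Rellich's theorem, the limit has $Z\ne0$.

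Along the sequence, $\ol X\cdot\nabla b$ is bounded in $L^2$, $b$ vanishes on $\partial\Omega$, and $\ol X\to X^0$ in $C^1$. Hence the limit satisfies
\[
\Big|\int_\Omega b\,\nabla\cdot(\chi X^0)\Big|\le C\|\chi\|\qquad\text{for all }\chi\in C^1(\ol\Omega).
\]
Since $X^0$ is a nonvanishing $C^1$ multiple of $Y$, this says that $b$ is admissible. We have contradicted Lemma~\ref{LEM:Injective}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:Four}]
By~\eqref{EQ:Scaling} we may replace $\gamma$ by $\eps\gamma$ for a small fixed $\eps$. This only rescales the illuminations and the constants. We may thus assume that $\|\gamma\|_{C^1}<\delta/2$. We may also assume that, for $f$ in a neighborhood $\cO$ of $U^0|_{\partial\Omega}$, the solutions $U(f)$ are within $\delta/2$ of $U^0$ in $C^2$ and satisfy $X\cdot e_2\ne0$ on $\ol\Omega$.

(i) Let $f\in\cO$ be rough, and let $\wt c$, $\wt U$ give the same measurements. By Lemma~\ref{LEM:Neumann}, $\partial_\nu W=0$. If $W\ne0$, choose a point $x_0$ of its support at which the coordinate $x_2$ is largest. Proposition~\ref{PROP:UCP} with $\psi=e_2\cdot(x-x_0)$ gives a contradiction. So $W=0$, and $\wt c=c$ by~\eqref{EQ:Coeff}.

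(ii) We show that~\eqref{EQ:Lipschitz} holds, with one constant, on a neighborhood of each rough $f\in\cO$. Otherwise there are $f^n\to f$, $\wt c^{\,n}\in\cY_M$ and solutions $\wt U^n$ bounded by $M$ that violate it with constant $n$. The left side is bounded, so the differences of the measurements tend to zero. By elliptic estimates, $\wt U^n$ is bounded in $C^{2,\alpha}$. Along a subsequence, $\wt c^{\,n}\to\wt c\in\cY_M$ in $C^1$ and $\wt U^n\to\wt U$ in $C^2$. The limit is a solution for $\wt c$ with the same illuminations and measurements as $U(f)$. By (i), $\wt c=c$ and $\wt U=U(f)$.

So Proposition~\ref{PROP:Local} applies to $U(f^n)$ and $\wt U^n$ for large $n$. We have $\wh\mu=\ol\mu a$, $E_j=\wh H_j/\ol\mu$ and $\wh\Gamma=(\wh\mu-\Gamma\wh\sigma)/\wt\sigma$. Hence~\eqref{EQ:Local} implies~\eqref{EQ:Lipschitz} with a constant independent of $n$, a contradiction.

Let $\cO_M$ be the union of these neighborhoods. It is open, and it is dense in $\cO$ by Lemma~\ref{LEM:Rough}. Finally, take $\alpha<\alpha'<\beta$. Since $U^0\in C^3(\ol\Omega)$, the same lemma with exponent $\alpha'$ gives a rough $f\in\cO$ of class $C^{2,\alpha'}$. Such an $f$ is a $C^{2,\alpha}$ limit of smooth functions, so $\cO_M$ contains smooth illuminations.
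\end{proof}

\subsection{Three measurements do not give stability}

\begin{theorem}\label{THM:Three}
Let $c\in\cY$ be $C^\infty$ in some ball, and let $U_1,U_2,U_3$ be any solutions for $c$. There are $\dot c\ne0$ and $\dot U_j$, all in $C_c^\infty(\Omega)$, that solve the linearization of~\eqref{EQ:Vector} at $(c,U_j)$ with $\dot H_1=\dot H_2=\dot H_3=0$.

Suppose also that the linearized Dirichlet problem at each $U_j$ is uniquely solvable, as it is for small solutions. Then for small $t$ the media $c+t\dot c$ have solutions with the same illuminations and
\[
\|H_j(t)-H_j\|_{C^{1,1}}=O(t^2).
\]
If $c$ and the illuminations are $C^\infty$, the same bound holds in every $C^l$ norm.
\end{theorem}

\begin{proof}
We follow~\cite[Section 2.3.8]{Gromov}. In the ball, the linearized equations and the conditions $\dot H_j=0$ form a system $\mathcal P(\dot U,\dot c)=0$. It has $15$ real equations of order at most two, $16$ real unknowns, and smooth coefficients. Let $\mathcal P^t$ be the formal transpose. We look for a $1\times16$ differential operator $\mathcal Q$ of order at most $l$ with $\mathcal Q\mathcal P^t=0$. At each point this is a homogeneous linear \emph{algebraic} system for the coefficients of $\mathcal Q$. It has $16\binom{l+d}d$ unknowns and $15\binom{l+2+d}d$ equations, so for large $l$ it has more unknowns than equations. On a smaller ball, where its rank is maximal, it has a smooth solution that vanishes nowhere.

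Then $\mathcal P\mathcal Q^t=0$. Choose a test function $\chi$ in the smaller ball with $(\dot U,\dot c):=\mathcal Q^t\chi\ne0$. If $\dot c$ were zero, each $\dot U_j$ would be a compactly supported solution of $|\Delta V|\le C|V|$, and hence zero. So $\dot c\ne0$.

Under the additional hypothesis, the implicit function theorem gives solutions $U_j(t)$ that are smooth in $t$, with derivative $\dot U_j$ at $t=0$. They take values in $C^{2,\alpha}$, and in every $C^{l,\alpha}$ in the smooth case. The measurements therefore have derivative zero at $t=0$.
\end{proof}

Every norm of $t\dot c$ is a positive multiple of $|t|$. So an estimate like~\eqref{EQ:Lipschitz} cannot hold with three measurements, and the number four in Theorem~\ref{THM:Four}(ii) is optimal.

\section{Concluding remarks}\label{SEC:Concl}

For system~\eqref{EQ:SHG}, the recovery of all four coefficients needs no small domain, no Neumann data and no continuum of amplitudes. For smooth media, four is the least number of measurements that gives Lipschitz stability.

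Some questions remain. We do not know whether four \emph{generic} illuminations determine the medium, because the field $X$ may have trapped regions. Theorem~\ref{THM:Three} excludes Lipschitz stability with three measurements, but it does not exclude uniqueness. The set $\mathcal R$ in Theorem~\ref{THM:Five} consists of rough illuminations, and we obtain smooth ones only in the setting of Theorem~\ref{THM:Four}(ii). Theorem~\ref{THM:Five} applies to all solutions that exist, but it does not assert existence for large illuminations. Finally, we illuminate at both frequencies. The homogeneous Robin condition for $v$ and the Maxwell model, both proposed in~\cite{RS}, are not covered.

\appendix

\section{Generic illuminations}\label{APP:Generic}

\begin{lemma}\label{LEM:Rough}
Rough tuples are residual in $\cB^n$. The same is true with $\alpha$ replaced by any exponent in $(0,\beta)$.
\end{lemma}

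\begin{proof}
It suffices to treat one arc. The condition $f_j(\mathsf p(0))\ne0$ is open and dense. For $l\in\mathbb N$, let $\mathcal C_l$ be the set of $f$ for which some unit vector $\lambda$ satisfies $|\lambda\cdot(y''(t)-y''(0))|\le l|t|^\beta$ on $[-1,1]$. This set is closed, and we show that it has no interior.

Let $\mathcal V$ be the space of continuous functions on $[-1,1]$ modulo those that are $O(|t|^\beta)$. Let $L_f:\R^{4n}\to\mathcal V$ send $\lambda$ to the class of $\lambda\cdot(y''(t)-y''(0))$. Choose $\varphi\in\cB^n$ whose real components equal $|t|^{2+\alpha_i}$ along the arc near $t=0$, with distinct exponents $\alpha_i\in(\alpha,\beta)$. Then $L_\varphi$ is injective, so it has a left inverse $L'$. The matrix $L'L_{f+\eps\varphi}=L'L_f+\eps\,\mathrm{Id}$ is singular for at most $4n$ values of $\eps$. For all other $\eps$ we have $f+\eps\varphi\notin\mathcal C_l$.
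\end{proof}

The next lemma is a form of Runge approximation.

\begin{lemma}\label{LEM:Jets}
Let $L=\Delta+A$, where $A$ is a real matrix with entries in $C^{0,\alpha}(\ol\Omega)$. Let $x_1,\dots,x_l\in\ol\Omega$ be distinct. There is $V\in C^{2,\alpha}(\ol\Omega)$ for which $LV\in C^{0,\alpha}(\ol\Omega)$, the values $V(x_i)$ and the gradients $\nabla V(x_i)$ are all arbitrarily prescribed.
\end{lemma}

\begin{proof}
Extend $A$ and the right-hand side to $\R^d$ in the class $C^{0,\alpha}$. Take a ball $B\supset\ol\Omega$ and $p>d$. By interior regularity, it suffices to show that the map
\[
V\mapsto\big(LV,(V(x_i),\nabla V(x_i))_i\big),\qquad V\in W^{2,p}(B),
\]
is onto the product of $L^p(B)$ with the space of jets. Its range has finite codimension, so it is closed. An element of the annihilator consists of $\Psi\in L^{p'}(B)$ and a distribution $\mathcal T$ of order at most one supported at the $x_i$. After extending $\Psi$ by zero, we have $L^t\Psi=-\mathcal T$ in $\R^d$. The set $\R^d\setminus\{x_1,\dots,x_l\}$ is connected, and $\Psi$ vanishes outside $B$. By elliptic regularity and unique continuation, $\Psi=0$ almost everywhere. Hence $\mathcal T=0$ as well.
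\end{proof}

Let $\cS\subset C^{2,\alpha}(\ol\Omega;\R^{20})$ be the set of all quintuples of solutions for $c$, and let $\pi:\cS\to\cB^5$ be the trace. The linearized operator is onto by Lemma~\ref{LEM:Jets}, and the linearized Dirichlet problem is Fredholm of index zero. So $\cS$ is a smooth Banach manifold, and $\pi$ is a Fredholm map of index zero. By $L^p$ and Schauder estimates, $\pi$ is proper on each set $\{\|U\|_{L^\infty}\le l\}$. The following lemma is a version of the Sard--Smale theorem~\cite{Smale}.

\begin{lemma}\label{LEM:Avoid}
Let $P$ be a finite-dimensional manifold and let $n>\dim P$. Let $G$ be a $C^1$ map from an open subset of $\cS\times P$ to $\R^n$, with $\partial_UG$ onto at each zero of $G$. Then $\{\pi(U):G(U,p)=0\text{ for some }p\}$ is meager in $\cB^5$.
\end{lemma}

\begin{proof}
The zero set $\mathcal M$ is a $C^1$ manifold on which $\pi$ is Fredholm of negative index. In local coordinates $\pi(y,z)=(y,\varphi(y,z))$, where $z\in\R^{n_1}$, $\varphi\in\R^{n_2}$ and $n_1<n_2$. The image of a small closed product neighborhood is closed, and each of its slices $y=\text{const}$ has measure zero. So every point of $\mathcal M$ has a neighborhood with nowhere dense image.

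An open subset of a metric space is a countable union of closed sets. Intersect these with $\{\|U\|_{L^\infty}\le l\}$ and with compact subsets of $P$. This writes $\mathcal M$ as a countable union of closed sets on which $\pi$ is proper. In each of them, the fiber over a given $f$ is compact, so it is covered by finitely many of the neighborhoods above. By properness, these also cover the fibers over all points near $f$. Hence each of the countably many images is nowhere dense.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:Generic}]
We remove the complement of the rough tuples and countably many sets given by Lemma~\ref{LEM:Avoid}.

\emph{Properties (a) and (b).} The field $X$ is a polynomial in the $1$-jets of the $U_j$. We have $X=\sum_{j\le4}C_j\mathcal J(U_j)$, where the cofactors $C_j$ depend only on the values. We claim that the algebraic set $\{X=0\}\cup\{U_5=0\}$ has codimension at least two in the space of jets.

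The condition $U_j=0$ has codimension four. Where $C_jU_j\ne0$ for some $j$, the condition $X=0$ imposes $d$ independent linear equations on the gradients. In the remaining case all the $C_j$ vanish, so some $\lambda\in\mathbb S^2$ satisfies $\lambda\cdot R(U_j)=0$ for $1\le j\le4$. For each $\lambda$, the polynomial $\lambda\cdot R$ on $\R^4$ is nonzero. So these values of $(U_1,\dots,U_4)$ form a semialgebraic set of dimension at most $2+4\cdot3=14$ in $\R^{16}$. This proves the claim. The same discussion shows that $X\cdot\nu(x_*)$ is a nonzero polynomial, so its zero set has codimension at least one.

An algebraic set is a finite union of smooth manifolds of no larger dimension~\cite{BCR}. So a set of codimension at least $n$ is covered by countably many zero sets of local submersions to $\R^n$. By Lemma~\ref{LEM:Jets}, the $1$-jet of $U\in\cS$ at a given point is a submersive function of $U$. It is also $C^1$ jointly in $U$ and the point. Apply Lemma~\ref{LEM:Avoid} to the compositions. For (a), take $P=\{x_*\}$ and $n=1$. For (b), take $P$ to be the intersection of $\Omega$ with a line through two rational points, and $n=2$.

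\emph{Property (c).} Fix $I$ and $t$, and take $P=\Omega\times\mathbb S^{d-1}$, which has dimension $2d-1$. On the open set where the hypotheses of (c) hold, let
\[
G(U,x,\xi)=\big(X_I(x_i)\cdot\xi_i\big)_{i=1}^{2d}.
\]
We check that $G$ is $C^1$. Let $\Omega'\Subset\Omega$, and let $\chi\in C_c^\infty(\Omega)$ equal $1$ near $\ol{\Omega'}$. Represent $\chi U$ as the Newtonian potential of its Laplacian, and substitute~\eqref{EQ:Vector} for $\Delta U$. This shows that the restriction map $\cS\to C^3(\ol{\Omega'})$ is smooth. So $X$ and its Jacobian $X'$ are $C^1$ in $(U,x)$. The points $(x_i,\xi_i)$ are obtained by solving $\dot x=X$, $\dot\xi=-X'^T\xi$, and are therefore $C^1$ in $(U,x,\xi)$.

Now vary only $U_5$. This does not move $(x_i,\xi_i)$. By Lemma~\ref{LEM:Jets}, the variation $V$ can have $V(x_i)=0$ and arbitrary gradients at the $x_i$. The variation of $G_i$ is then
\[
\pm\,\delta_I(x_i)\,\big\langle JU_5(x_i),(\xi_i\cdot\nabla)V(x_i)\big\rangle,
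\]
and these $2d$ numbers are arbitrary. So $\partial_UG$ is onto, and Lemma~\ref{LEM:Avoid} applies with $n=2d$.
\end{proof}

\section{Complex geometrical optics solutions}\label{APP:CGO}

We need a variant of~\cite[Section 3.1]{BU} with one derivative less. The proof uses H\"ahner's periodic construction~\cite{Hahner}.

\begin{lemma}\label{LEM:CGO}
Let $q\in C^{1,1}(\ol\Omega)\cap\cH^s(\Omega)$ with $s>d/2$, and let $B\supset\ol\Omega$ be a ball. There is an extension of $q$ such that, for $\zeta=\tau(e_1\pm ie_2)$ with $\tau$ large, the equation $(\Delta+q)w=0$ has a solution $w=e^{\zeta\cdot x}(1+\psi)\in C^3(\ol B)$. Moreover, $\|\psi\|_{C^1(\ol B)}\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
Take an open cube of side $L$ that contains $\ol B$. Extend $q$ to a function in $C^{1,1}\cap\cH^s$ with compact support in the cube. We use Fourier series with frequencies $\xi\in\frac{2\pi}L(\mathbb Z^d+\frac12e_1)$ and the corresponding Sobolev spaces.

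The symbol of $\Delta+2\zeta\cdot\nabla$ is $-|\xi|^2\mp2\tau\xi_2+2i\tau\xi_1$. Its modulus is at least $2\pi\tau/L$, and it is at least $|\xi|^2/2$ when $|\xi|\ge4\tau$. So it is bounded below by a constant times $\tau+|\xi|$. Multiplication by $q$ is bounded on $\cH^s$. For large $\tau$, a Neumann series therefore solves $(\Delta+2\zeta\cdot\nabla)\psi=-q(1+\psi)$ in the cube, with
\[
\tau\|\psi\|_{\cH^s}+\|\psi\|_{\cH^{s+1}}\le C.
\]
By interpolation, $\psi\to0$ in $\cH^{s'+1}\subset C^1$ for $d/2<s'<s$. Interior Schauder estimates give $w\in C^3(\ol B)$.
\end{proof}

\end{document}
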